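# Finding limit cycles takes smoothed polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a certified algorithm that finds all limit cycles of a planar polynomial vector field in a square $[-a,a]^2$, together with their exact number, stability and nesting. Graça and Zhong proved that the number of limit cycles is not computable in general and is computable for structurally stable fields, but no complexity bound seems to have been known. For a broad family of random fields of degree $d$, our algorithm halts after $(da/\eta)^{O(1)}$ bit operations with probability at least $1-\eta$. The same holds for random perturbations of an arbitrary field, with a further factor polynomial in the inverse size of the perturbation. The algorithm refines a subdivision to exponentially small scales. We show that each scale has polynomial expected cost, by combining continuous amortization with a local condition number for closing orbits.

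## 1 Introduction

In 1995 Guckenheimer described a way of proving by computer that a given planar vector field has a given phase portrait [11]. Computer-assisted proofs have since determined the exact number of limit cycles of particular systems, such as the quadratic system of Shi Songling [9]. These proofs treat one field at a time and come with no general bound on their cost.

The general task is to find all limit cycles of a polynomial field from its coefficients. It is the algorithmic form of the second part of Hilbert's sixteenth problem. Graça and Zhong [10] showed that no algorithm counts the periodic orbits of every such field, and gave one that does so for structurally stable fields on a disc. They proved termination, not a time bound. Papadimitriou and Vishnoi [18] showed that even finding an approximate cycle is PSPACE-complete for fields given by arithmetic circuits. This leaves the following question, which to our knowledge has remained open.

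> Can the limit cycles of a typical planar polynomial field be found, with proof, in time polynomial in the degree?

We answer it affirmatively for any given square, in both the average and the smoothed setting.

Much more has been written on the *number* of limit cycles. A recent preprint announces a bound depending only on the degree $d$ [16], there are examples with order $d^4$ cycles [15], and Brudnyi [3] and Lundberg [14] have studied random fields. We use none of these results, and a bound on the number would not remove the main obstacle. The available bounds for the derivatives of a return map are exponential in the period. A uniform grid fine enough to isolate its fixed points therefore has exponentially many points.

Our way around this comes from the analysis of the Plantinga–Vegter algorithm by Cucker, Ergür and Tonelli-Cueto [6]. Using the continuous amortization of Burr, Krahmer and Yap [5], they bound the cost of a subdivision by a spatial mean of a local condition number, rather than by its maximum. Exchanging that mean with the expectation leaves a small ball estimate at a single point. Our local condition number measures how nearly a point lies on a closed orbit. Its maximum is infinite as soon as there is a limit cycle. At each fixed point, however, it exceeds $t$ with probability $O(1/t)$. This suffices for a subdivision of a *one-dimensional* set to keep the same expected size at every scale.

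Two further ingredients are borrowed. Keeping the recurrent vertices of a transition graph and refining them goes back to Osipenko [17] and to Dellnitz and Hohmann [7]; see also [12]. Our pointwise estimate is a quantitative form of Duff's theorem that closed orbits of rotated fields do not meet [8]. Rotated fields also appear in [11].

The result has three limitations. It concerns a bounded square, not the whole plane. It bounds the tail of the running time, as in the definitions of Levin [13] and Beier and Vöcking [1], and not its first moment. Finally, the exponents are large.

### 1.1 Notation

We identify $\mathbb R^2$ with $\mathbb C$, so that $e^{i\theta}F$ is the field $F$ with every vector turned by $\theta$. A field of degree at most $d$ is written
$$F(x)=\sum_{|\alpha|=d}\binom d\alpha^{1/2}c_\alpha\,x_1^{\alpha_1}x_2^{\alpha_2},\qquad \alpha=(\alpha_0,\alpha_1,\alpha_2),\quad c_\alpha\in\mathbb C .$$
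There are $N=\binom{d+2}{2}$ terms. The real and imaginary parts of the $c_\alpha$ are the *Weyl coordinates* of $F$, and their Euclidean norm is $\|F\|$.

The least singular value of a matrix $J$ is $s(J)$. The symbols $\mathbb P_\theta$ and $\mathbb E_\theta$ refer to a uniformly distributed angle $\theta$. The letter $C$ denotes universal constants, which may change from line to line.

### 1.2 Outline

Section 2 describes the algorithm and Section 3 states the results. Section 4 develops the geometry and proves correctness. Section 5 introduces the local condition number. Section 6 bounds the cost for a randomly rotated field, and Section 7 deduces the average and smoothed bounds.

## 2 The algorithm

The input consists of a nonzero field $F$ of degree at most $d$ and an integer $a\ge1$. The machine may request binary truncations of the coefficients of $F/\|F\|$, and we count bit operations. Real quantities are compared with positive thresholds up to a tolerance of one percent, within which either answer is allowed. All constants below leave room for this.

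Put $\lambda=16\lceil\sqrt d\,\rceil$, $A=\lambda a$, $S=[-A,A]^2$, and
$$f(x)=\frac{F(x/\lambda)}{\|F\|\,(1+|x/\lambda|^2)^{d/2}} .$$
The periodic orbits of $F$ in $[-a,a]^2$ correspond to those of $f$ in $S$. Let $\Phi_t$ be the flow of $f$. For a finite set $V$ and $\varepsilon>0$, the *flow graph* $G(V,\varepsilon)$ has vertex set $V$ and an edge $x\to y$ when
$$\operatorname{dist}\big(y,\Phi_{[1,3]}(x)\big)\le4\varepsilon .$$

The algorithm proceeds in rounds indexed by the powers of two $K\ge\max\{A,K_0\}$, where $K_0$ is a large universal constant. Round $K$ uses the parameters
$$\nu=K^{-3},\qquad\mu=K^{-8},\qquad h=K^{-9},\qquad\varepsilon_*=K^{-11},$$
$$T=K^{19},\qquad B=2^T,\qquad\delta=B^{-4},\qquad m=15T,\qquad\varepsilon_k=2^{-k}h .$$
The *skeleton* $\Sigma$ is the set of points of $S$ with at least one coordinate in $h\mathbb Z$. We put $\mathcal G_k=\Sigma\cap\varepsilon_k\mathbb Z^2$, so that $|\mathcal G_k|\le CA^2/(h\varepsilon_k)$.

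**Algorithm 2.1.** Run the following for increasing $K$ until a round does not abort.

1. *Equilibria.* Let $V=S\cap\varepsilon_*\mathbb Z^2$.
   - (a) At each $x\in V$ with $|f(x)|\le2\nu$, check that $s(Df(x))\ge1/K$, and that $\det Df(x)<0$ or $|\operatorname{tr}Df(x)|\ge1/K$. Abort if a check fails.
   - (b) Abort if a strongly connected component of $G(V,\varepsilon_*)$ contains both a vertex with $|f|\le2\mu$ and a vertex with $|f|\ge\nu/2$.
2. *Subdivision.* Let $V_0=\{x\in\mathcal G_0:|f(x)|\ge\mu/2\}$. For $k=0,\dots,m$:
   - (a) Let $R_k$ be the set of vertices lying on a directed cycle of $G(V_k,\varepsilon_k)$. Abort if $|R_k|>K^{40}$.
   - (b) Let $V_{k+1}$ consist of the points of $\mathcal G_{k+1}$ within $2\varepsilon_k$ of $R_k$.
3. *Certification.* For each $x\in R_m$:
   - (a) Discard $x$ if $\operatorname{dist}(x,\Phi_{[2,T]}(x))>B\varepsilon_m$. Otherwise choose a rational $t_x\in[2,T]$ with $|\Phi_{t_x}(x)-x|\le2B\varepsilon_m$, and put $\alpha_x=\Phi_{[0,t_x]}(x)$.
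   - (b) Abort unless $|D_x'(0)|\ge3B\delta$, where $D_x$ is the displacement function defined in §4.3.
   - (c) Let $M_x=\max_{y\in\alpha_x}\|y\|_\infty$. Abort if $|M_x-A|\le\delta^2$. Otherwise discard $x$ if $M_x>A$.
4. *Output.* Identify remaining points $x,y$ when $\operatorname{dist}(y,\alpha_x)\le\delta/4$. Output one pair $(x,t_x)$ from each class, labelled *attracting* if $D_x'(0)<0$ and *repelling* otherwise.

Step 1 proves that periodic orbits keep away from the equilibria. Step 2 locates them to exponentially small error. At that resolution, Step 3 needs only crude derivative bounds.

## 3 Main result

### 3.1 Randomness model

**Definition 3.1.** A random field is *regular with parameters $L$ and $\Lambda$* if its $2N$ Weyl coordinates are independent, have second moments at most $L^2$, and have densities of total variation at most $\Lambda$.

The coordinates need not be centered or identically distributed. A unimodal density bounded by $\rho$ has total variation at most $2\rho$. Hence the Gaussian (Kostlan), uniform and $e^{-|t|^p}$ models of [6] are regular with $L,\Lambda\le C$.

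### 3.2 Average and smoothed complexity

The output is correct on every input on which the algorithm halts.

**Theorem 3.2.** *If Algorithm 2.1 halts on $(F,a)$, then every periodic orbit of $F$ contained in $[-a,a]^2$ is a hyperbolic limit cycle. The output has exactly one entry for each of them, with the correct label, and no other entries. If the last round is $K$, their nesting can be found in time $K^C$, and each can be approximated to within $2^{-k}$ in time $(Kk)^C$.*

In the next three statements, $0<\eta\le1/2$.

**Theorem 3.3 (average complexity).** *Let $F$ be regular with parameters $L$ and $\Lambda$. With probability at least $1-\eta$, Algorithm 2.1 halts on $(F,a)$ within*
$$\big(da\,(2+L\Lambda)/\eta\big)^{C}$$
*bit operations.*

**Theorem 3.4 (smoothed complexity).** *Let $F_0$ be any nonzero field of degree at most $d$, let $\sigma>0$, and let $G$ be regular with parameters $L$ and $\Lambda$. With probability at least $1-\eta$, Algorithm 2.1 halts on $(F_0+\sigma\|F_0\|G,\,a)$ within*
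$$\big(da\,(2+L\Lambda+\Lambda/\sigma)/\eta\big)^{C}$$
*bit operations.*

The perturbation model is the one of smoothed analysis [21], normalized as in [6]. Both theorems rest on a bound in which only one angle is random. Let $S^+=[-A-5,A+5]^2$ and
$$\kappa=\kappa(F,a)=\max_{x\in S^+}\frac1{\max\{|f(x)|,\ s(Df(x))\}}\in[1,\infty].$$
This number is finite exactly when the zeros of $f$ in $S^+$ are nondegenerate, and it does not change when $F$ is rotated.

**Theorem 3.5 (condition-based complexity).** *Let $\kappa(F,a)<\infty$. For all but a fraction $\eta$ of the angles $\theta$, Algorithm 2.1 halts on $(e^{i\theta}F,a)$ within $(da\kappa/\eta)^C$ bit operations.*

Note that $\kappa$ involves only values and first derivatives of $f$. Nothing is assumed about periods, multipliers or saddle connections.

## 4 Geometric framework

We use the following classical facts about planar flows [19, Chapter 3].

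- A periodic orbit meets a segment transversal to the field in at most one point.
- The field turns by $2\pi$ along a periodic orbit, so the indices of the enclosed zeros add up to $1$.
- A disc on which the divergence does not vanish contains no periodic orbit.

We also use that two closed curves in the plane have algebraic intersection number zero.

### 4.1 Lipschitz properties

**Lemma 4.1.** *On $\mathbb R^2$ we have $|f|\le1$, $\|Df\|\le1/4$ and $\|D^2f\|\le1/4$. Consequently*
$$\|D\Phi_t\|\le e^{|t|/4},\qquad\|D^2\Phi_t\|\le e^{|t|/2},$$
*and both $\ln|f|$ and $\arg f$ change at rate at most $1/4$ along nonconstant orbits.*

*Proof.* Extend the two real components of $F$ to $z=\xi+i\zeta\in\mathbb C^2$. By Cauchy–Schwarz, the resulting vector has norm at most $\|F\|(1+|z|^2)^{d/2}$. This gives $|f|\le1$ at real points.

Next, $\operatorname{Re}(1+z_1^2+z_2^2)=1+|\xi|^2-|\zeta|^2$. For $|\zeta|^2\le1/(4d)$,
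$$\left(\frac{1+|\xi|^2+|\zeta|^2}{1+|\xi|^2-|\zeta|^2}\right)^{d/2}\le e^{1/3}<2 .$$
So $f$ is holomorphic and bounded by $2$ on $\{|\operatorname{Im}z|\le8\}$, and Cauchy's estimates bound its derivatives. The other claims follow from Gronwall's inequality and from $\frac{d}{dt}f(\Phi_tx)=Df\cdot f$. ∎

**Lemma 4.2.** *Given a rational point $x$ and integers $t,k\ge1$, one can compute a rational piecewise polynomial curve within $2^{-k}$ of $\Phi_\bullet(x)$ on $[0,t]$, in time polynomial in $d$, $t$, $k$ and the bit size of $x$.*

*Proof.* This is the Taylor method; compare [2]. By the previous proof, the solution through a real point is holomorphic for complex times of modulus less than $4$, and moves by at most $8$ there. Truncating its Taylor series at order $j$ thus gives error $O(4^{-j})$ on $[0,1]$. The coefficients follow from the differential equation by power series arithmetic. Restart from a rounded point after each unit of time. Errors grow by a factor at most $e^{t/4}$, so order $O(k+t)$ and polynomially many bits suffice. ∎

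Each comparison in Algorithm 2.1 that involves an arc of an orbit thereby becomes a sign question for univariate polynomials. Sturm sequences answer it in polynomial time.

**Lemma 4.3.** *Suppose $s(Df(x))\ge0.9/K$. On the closed disc of radius $1/K$ about $x$, the determinant of $Df$ has constant sign, its trace differs from $\operatorname{tr}Df(x)$ by at most $1/(2K)$, and*
$$|f(y)-f(y')|\ge|y-y'|/(2K).$$
*If also $|f(x)|<1/(2K^2)$, then $f$ has a zero within $2K|f(x)|$ of $x$.*

*Proof.* On this disc, $\|Df(y)-Df(x)\|\le1/(4K)$. This gives the first three claims. The last follows by applying the contraction principle to $y\mapsto y-Df(x)^{-1}f(y)$. ∎

For $f(x)\ne0$, put $n_x=if(x)/|f(x)|$ and $N_x=\{x+sn_x:|s|\le\mu/10\}$.

**Lemma 4.4.**

(i) *Let $|f(x)|\ge\mu/3$. Then $N_x$ is a transversal. The orbit of any $y$ with $|y-x|\le\mu/100$ meets $N_x$ at a time of modulus at most $4|y-x|/\mu\le1/25$, at a point within $2|y-x|$ of $x$.*

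(ii) *A periodic orbit contained in $S\cap\{|f|\ge\mu\}$ has period in $[8\pi,T]$.*

*Proof.* (i) Within distance $\mu/5$ of $x$ we have $|f-f(x)|\le\mu/20$. There the component of $f$ along $f(x)$ is at least $\mu/4$, and its component along $n_x$ is at most $\mu/20$ in modulus. Orbits are therefore graphs of slope at most $1/5$ over the direction of $f(x)$, and the claim follows.

(ii) Let $\gamma$ have period $\tau$. Since $\arg f$ turns at rate at most $1/4$, we have $\tau\ge8\pi$.

Suppose $|\gamma(t)-\gamma(t')|\le\mu/100$. By (i), $\gamma$ meets $N_{\gamma(t)}$ at a time within $1/25$ of $t'$. The meeting point must be $\gamma(t)$, so $t$ and $t'$ are within $1/25$ of each other modulo $\tau$. Thus $\gamma(0),\gamma(1),\dots,\gamma(\lfloor\tau\rfloor-1)$ are $\mu/100$-separated points of $S$. Hence $\tau\le CA^2/\mu^2\le CK^{18}\le T$. ∎

### 4.2 Loops and flow graphs

A *$\beta$-loop* of $f$ is a closed $C^1$ curve $c$ with $|c'-f(c)|\le\beta$ everywhere. It may intersect itself.

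**Lemma 4.5.**

(i) *Let $y_0,\dots,y_\ell=y_0$ be successive points of an orbit, with time gaps in $[1,3]$. If $x_j\in V$, $|x_j-y_j|\le\varepsilon$ and $x_\ell=x_0$, then $x_0\to\dots\to x_\ell$ is a closed walk in $G(V,\varepsilon)$.*

(ii) *Let $x_0,\dots,x_\ell=x_0$ satisfy $|\Phi_{t_j}(x_j)-x_{j+1}|\le e$ with all $t_j\ge1$. Then a $3e$-loop passes through all the $x_j$ and stays within $2e$ of the arcs $\Phi_{[0,t_j]}(x_j)$. In particular, a closed walk in $G(V,\varepsilon)$ gives a $15\varepsilon$-loop through its vertices.*

*Proof.* Part (i) holds because $e^{3/4}+1<3.2$.

For (ii), follow the orbit of $x_j$ until time $t_j-1$. During the last unit of time, use
$$c(s)=(1-\chi)\,\Phi_s(x_j)+\chi\,\Phi_{s-t_j}(x_{j+1}),\qquad\chi=3u^2-2u^3,\quad u=s-t_j+1 .$$
The two orbits being interpolated are at distance at most $e^{1/4}e$, where $e^{1/4}=\exp(1/4)<1.3$. Since $|\chi'|\le3/2$ and $f$ is $1/4$-Lipschitz, $|c'-f(c)|\le1.3\,(3/2+1/8)\,e\le3e$. At the junctions $c'=f(c)$, so the curve is $C^1$. ∎

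Every point of every $V_k$ lies within $4h$ of $V_0$. Together with Lemmas 4.1 and 4.5, this gives
$$|f|\ge0.48\,\mu\ \text{ on }V_k,\qquad|f|\ge\mu/5\ \text{ on the loops obtained from }G(V_k,\varepsilon_k).\tag{4.1}$$

### 4.3 Return maps

Let $x\in R_m$ survive Step 3(a). For $|s|\le\delta$, the point $\Phi_{t_x}(x+sn_x)$ is within $2B\varepsilon_m+e^{T/4}\delta\le\mu/100$ of $x$. By Lemma 4.4, there is a time $t(s)$ with $|t(s)-t_x|\le1/25$ and
$$\Phi_{t(s)}(x+sn_x)=x+\big(s+D_x(s)\big)n_x\in N_x .$$
This defines the *displacement function* $D_x$.

The map $s\mapsto s+D_x(s)$ is the composition of $\Phi_{t_x}$ with the projection onto $N_x$ along the flow. By implicit differentiation, the first two derivatives of this projection are at most $C\mu^{-C}$. As $C\mu^{-C}e^{T/2}\le B$ for $K\ge K_0$, we obtain
$$|D_x(0)|\le4B\varepsilon_m,\qquad|D_x''|\le B.\tag{4.2}$$
In particular, $D_x'(0)$ can be approximated by a difference quotient, using Lemma 4.2 and bisection for the return time.

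**Lemma 4.6.** *Suppose $|D_x'(0)|\ge2B\delta$. Then exactly one periodic orbit $\gamma_x$ passes within $\delta/2$ of $x$. It is hyperbolic, and it is attracting if and only if $D_x'(0)<0$. Its Hausdorff distance from $\alpha_x$ is at most $B^{-10}$.*

*Proof.* By (4.2), $D_x'$ has constant sign and modulus at least $B\delta$ on $[-\delta,\delta]$. So $D_x$ has a unique zero $s_*$, and $|s_*|\le4\varepsilon_m/\delta\le4B^{-11}$. Let $\gamma_x$ be the orbit of $x+s_*n_x$. It is periodic. The map $s+D_x(s)$ is an iterate of its Poincaré map, which gives hyperbolicity and the criterion for attraction.

Any periodic orbit passing within $\delta/2$ of $x$ contains a point $x+sn_x$ with $|s|\le\delta$. It meets $N_x$ only once, so $D_x(s)=0$ and $s=s_*$.

Finally, up to time $t_x$ the orbits of $x$ and $x+s_*n_x$ differ by at most $e^{T/4}|s_*|$. Moreover
$$|t(s_*)-t_x|\le4\big(2B\varepsilon_m+e^{T/4}|s_*|\big)/\mu .$$
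The sum of these two bounds is less than $B^{-10}$. ∎

### 4.4 Correctness

*Proof of Theorem 3.2.* Consider a round that does not abort, and a periodic orbit $\gamma\subset S$.

*The orbit has a point with $|f|>\nu$.* Suppose not, and take $x\in V$ within $\varepsilon_*$ of $\gamma$. Then $x$ was checked in Step 1(a). By Lemma 4.3, $|f|>\nu$ on the circle of radius $1/K$ about $x$, so $\gamma$ lies inside this circle. In that disc, either the divergence does not vanish or every zero has index $-1$. Both are impossible.

*The orbit lies in $\{|f|>\mu\}$.* Otherwise, mark one point of $\gamma$ with $|f|\le\mu$ and one with $|f|>\nu$. Going around $\gamma$ more than once if necessary, visit both by a closed sequence of points with time gaps in $[1,3]$. By Lemma 4.5(i), Step 1(b) would have aborted.

*For each $k$, every point of $\gamma\cap\Sigma$ is within $\varepsilon_k$ of $R_k$.* In one unit of time, $\gamma$ is displaced by at least $\mu\cos(1/4)>\sqrt2\,h$. So it meets $\Sigma$ in every time interval of length one. Starting from any $y\in\gamma\cap\Sigma$, choose successive points of $\gamma\cap\Sigma$ with gaps in $[1,2]$, until the time left to return to $y$ is at most $3$. That last gap is at least $1$.

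We now show by induction that $V_k$ contains every point of $\mathcal G_k$ within $\varepsilon_k$ of $\gamma\cap\Sigma$. This is clear for $k=0$. If it holds for $k$, then Lemma 4.5(i), applied to the sequence above, gives a point of $R_k$ within $\varepsilon_k$ of $y$. Step 2(b) then gives the statement for $k+1$.

*Conclusion.* Some $x\in R_m$ lies within $\varepsilon_m$ of $\gamma$. By Lemma 4.4(ii), the period $\tau$ of $\gamma$ lies in $[2,T]$, and
$$|\Phi_\tau(x)-x|\le(e^{T/4}+1)\varepsilon_m\le B\varepsilon_m/2 .$$
So $x$ survives Step 3(a), and $\gamma=\gamma_x$ by Lemma 4.6.

Since $B^{-10}$ is far smaller than $\delta^2$, Step 3(c) retains exactly those $x$ with $\gamma_x\subset S$. By the uniqueness in Lemma 4.6, Step 4 identifies $x$ and $y$ exactly when $\gamma_x=\gamma_y$. This proves the claims about the output.

If $\gamma_x\ne\gamma_y$, then $y$ is at distance at least $\delta/2$ from $\gamma_x$ and at most $B^{-10}$ from $\gamma_y$. Hence $\gamma_y$ is inside $\gamma_x$ exactly when a closed piecewise polynomial approximation of $\alpha_x$ has nonzero winding number about $y$. Sturm sequences compute this number. Higher precision is obtained by bisection on $D_x$ and Lemma 4.2. ∎

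## 5 Condition number

Write $f_\theta=e^{i\theta}f$. This is the normalized field associated with $e^{i\theta}F$.

**Definition 5.1.** For $u>0$, the *local condition number* of $f$ at $x$ is
$$\kappa_u(f,x)=1\big/\inf\{\beta>0:\text{ a }\beta\text{-loop of }f\text{ passes through }x\text{ and lies in }\{|f|\ge u\}\}.$$
It is $0$ if there is no such loop.

Its inverse is the error in the velocity needed to close an orbit through $x$. It plays the part of the local size bound in [6]: the subdivision discards $x$ once the mesh is a small multiple of $1/\kappa_{\mu/5}(f,x)$.

### 5.1 A small ball estimate

**Proposition 5.2.** *For all $f$, $x$, $u$ and $t>0$, the angles $\theta$ with $\kappa_u(f_\theta,x)\ge t$ lie in an arc of $\mathbb R/\pi\mathbb Z$ of normalized length at most $2/(ut)$. In particular,*
$$\mathbb P_\theta\big(\kappa_u(f_\theta,x)\ge t\big)\le\frac2{ut}.$$

*Proof.* We may assume $1/t<u/2$. Take $\beta$ with $1/t<\beta<u$. Let $c_1$ and $c_2$ be $\beta$-loops of $f_{\theta_1}$ and $f_{\theta_2}$ through $x$, both in $\{|f|\ge u\}$. The velocity of $c_j$ makes an angle at most $\arcsin(\beta/u)$ with $f_{\theta_j}$.

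Suppose that $\theta_2-\theta_1$ is farther than $2\arcsin(\beta/u)$ from $\pi\mathbb Z$. Then at every intersection of the two curves, $\det(c_1',c_2')$ is nonzero and has the sign of $\sin(\theta_2-\theta_1)$. There is at least one intersection, at $x$. This contradicts the vanishing of the intersection number.

Letting $\beta\downarrow1/t$, the set of angles in question has diameter at most $\pi/(ut)$ in $\mathbb R/\pi\mathbb Z$. It therefore lies in an arc of length $2\pi/(ut)$. ∎

### 5.2 Loops near equilibria

Near a zero of $f$, a small error in the velocity can be a large error in the direction, so a separate argument is needed.

Assume $K\ge2\kappa$. The zeros of $f$ in $S^+$ are nondegenerate, so there are at most $d^2$ of them by Bézout's theorem. We use two definitions.

- An angle $\theta$ is *admissible* if $|\operatorname{tr}Df_\theta(p)|\ge2/K$ at every zero $p\in S^+$ with $\det Df(p)>0$.
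- A $15\varepsilon_*$-loop is *critical* if it stays within distance $4$ of $S$, and visits both $\{|f|\le3\mu\}$ and $\{|f|\ge\nu/3\}$.

**Proposition 5.3.** *With $\mathbb P_\theta$-probability at least $1-9d^2\kappa/K$, the angle $\theta$ is admissible and $f_\theta$ has no critical loop.*

*Proof.* Write $Df(p)z=\alpha z+\alpha'\bar z$. If the determinant is positive, then $|\alpha|\ge s(Df(p))\ge1/\kappa$. Also $\operatorname{tr}Df_\theta(p)=2\operatorname{Re}(e^{i\theta}\alpha)$. So $\theta$ is inadmissible with probability at most $d^2\kappa/K$. From now on we consider only admissible angles.

Put $\rho=K^{-6}$. Around each zero $p\in S^+$, take the open *inner disc* of radius $\rho$ and the open *outer disc* of radius $\nu$. By Lemma 4.3, the outer discs are disjoint, and every point within distance $4$ of $S$ with $|f|\le3\mu$ lies in an inner disc.

Let $c$ be a critical loop of $f_\theta$. It meets some inner disc. It is not contained in any closed outer disc, because $|f|\le\nu/4$ there. Near a zero $p$, put $z=c-p$ and $J=Df_\theta(p)$. Then $2/K\le s(J)\le\|J\|\le1/4$, and
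$$|c'-Jz|\le15K^{-11}+|z|^2/8\le\nu|z|\qquad\text{for }\rho\le|z|\le\nu.\tag{5.1}$$

*Step 1: the loop avoids the inner discs with $\det J>0$.* Let
$$W(z)=|Jz|^2+(\det J)|z|^2 .$$
Then $4|z|^2/K^2\le W\le|z|^2/8$ and $|\nabla W|\le|z|/4$. By the Cayley–Hamilton theorem,
$$\nabla W\cdot Jz=2(\operatorname{tr}J)\,|Jz|^2 ,$$
which has modulus at least $16|z|^2/K^3$. By (5.1), replacing $Jz$ with $c'$ changes this by at most $|z|^2/(4K^3)$.

The ellipse $W=\rho^2$ lies in the annulus of (5.1), so $c$ can cross it in only one direction. Being closed, $c$ does not meet it. Hence $c$ does not meet the inner disc.

*Step 2: passages near a saddle follow the eigenlines.* Let $\det J<0$. A *deep passage* is a maximal arc of $c$ in the outer disc that meets the inner disc. There are finitely many. Write $z=e^{r+i\omega}$ and
$$b(\omega)=\arg(Je^{i\omega})-\omega,\qquad\text{so that}\qquad b'(\omega)=\frac{\det J}{|Je^{i\omega}|^2}-1\le-1 .$$
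In the annulus, parametrize $c$ by arc length in the coordinates $(r,\omega)$. By (5.1),
$$\dot r=\cos\tilde b,\qquad\dot\omega=\sin\tilde b,\qquad|\tilde b-b|\le K^{-2}.$$
Represent $b$ in $[-\pi,\pi]$. While $\pi/3\le|b|\le\pi-1/K$, the quantity $|b|$ decreases at rate at least $\frac12\sin|b|$. The region $|b|\le\pi/3$ is forward invariant, and $r$ increases in it.

So if the curve enters the outer disc with $|b|\le\pi-1/K$, then $r$ decreases by at most
$$2\int_{\pi/3}^{\pi-1/K}\frac{db}{\sin b}\le\ln(12K^2)<\ln(\nu/\rho),$$
and the passage is not deep. A deep passage therefore enters with $b$ within $1/K$ of $\pi$ modulo $2\pi$. Reversing time shows that it exits with $b$ within $1/K$ of $0$ modulo $2\pi$.

The function $w=\theta-b(\omega)$ does not depend on $\theta$. It is an increasing homeomorphism from the outer circle onto $\mathbb R/4\pi\mathbb Z$. In this coordinate, a deep passage enters within $1/K$ of $\theta+\pi$ or $\theta+3\pi$, and exits within $1/K$ of $\theta$ or $\theta+2\pi$. Reversing time replaces $\theta$ by $\theta+\pi$, so we may restrict to $\theta\in[0,\pi)$. The two choices then divide deep passages into four *types*.

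*Step 3: each type occurs for few angles.* Let $c_1,c_2$ be critical loops for admissible angles satisfying
$$3/K<\theta_2-\theta_1<\pi-3/K .$$
Count a crossing as positive when $c_2$ passes from the right of $c_1$ to its left. Outside the inner discs we have $|f|>3\mu$, so the direction of $c_j$ is within $K^{-2}$ of that of $f_{\theta_j}$. Every intersection there is transversal and positive.

All other intersections belong to a pair of deep passages at a common saddle, one from each loop. The total contribution of such a pair is the algebraic intersection number of two arcs in a disc. It depends only on the cyclic order of their four endpoints.

The possible endpoints lie in eight disjoint windows. Number them $0,\dots,7$ counterclockwise, starting from $w=\theta_1$. Then:

| | entries | exits |
|---|---|---|
| $c_1$ | $2,\ 6$ | $0,\ 4$ |
| $c_2$ | $3,\ 7$ | $1,\ 5$ |

A passage of $c_1$ goes from a window $j$ to $j-2$ or $j+2$, modulo $8$. In the first case, the only window on its left is $j-1$, an exit of $c_2$. In the second case, the only window on its right is $j+1$, an entry of $c_2$. Either way, the pair contributes $0$ or $+1$. If the two passages have the same type, that of $c_2$ goes from $j+1$ to $j-1$ or $j+3$ respectively, and the contribution is $+1$.

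The total intersection number is zero. So $c_1$ and $c_2$ cannot have deep passages of the same type at the same saddle. For each saddle and each type, the admissible angles at which it occurs thus form a set of diameter at most $3/K$ in $\mathbb R/\pi\mathbb Z$. This set has probability at most $2/K$.

Every critical loop has a deep passage, by Step 1. Summing over saddles and types gives at most $8d^2/K$. ∎

## 6 Adaptive complexity analysis

In this section $F$ is fixed, and we run round $K$ on $e^{i\theta}F$. The sets $\mathcal G_k$ do not depend on $\theta$.

### 6.1 Amortizing the subdivision

**Proposition 6.1.** *For every $k$,*
$$\mathbb E_\theta|R_k|\le\frac{CA^2}{h\mu}\le CK^{19},$$
*where $R_k$ is taken to be empty if it is not reached. Step 2 aborts with probability at most $C/K^2$.*

*Proof.* By Lemma 4.5(ii) and (4.1), every $x\in R_k$ satisfies $\kappa_{\mu/5}(f_\theta,x)\ge1/(15\varepsilon_k)$. Exchange the sum over $x$ with the expectation and apply Proposition 5.2:
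$$\mathbb E_\theta|R_k|\le\sum_{x\in\mathcal G_k}\mathbb P_\theta\Big(\kappa_{\mu/5}(f_\theta,x)\ge\frac1{15\varepsilon_k}\Big)\le\frac{CA^2}{h\varepsilon_k}\cdot\frac{150\,\varepsilon_k}{\mu}.$$
Markov's inequality, summed over the $m+1\le CK^{19}$ levels, gives the last claim. ∎

The cancellation of $\varepsilon_k$ is the reason for working on the skeleton. On a two-dimensional grid, a factor $1/\varepsilon_k$ would remain, and $\varepsilon_m$ is exponentially small.

### 6.2 The certification step

A nearly degenerate cycle makes the local condition number of order $\delta^{-2}$ along a segment of length $\delta$. This gain of one power is what makes such cycles rare.

**Proposition 6.2.** *Step 3 aborts with probability at most $1/K$.*

*Proof.* Let $\mathcal G'$ be the set $\mathcal G_k$ with $\varepsilon_k=\delta$. We claim that Step 3 aborts only if
$$\kappa_{1/B}(f_\theta,x')\ge\frac1{24B\delta^2}\quad\text{for some }x'\in\mathcal G'.\tag{6.1}$$
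By Proposition 5.2, this event has probability at most
$$\frac{CA^2}{h\delta}\cdot48B^2\delta^2\le CK^{11}B^{-2}\le\frac1K .$$

To prove the claim, note first that an orbit starting in $\{|f|\ge\mu/4\}$ stays in $\{|f|\ge2/B\}$ for time $T+1$, by Lemma 4.1.

Suppose Step 3(b) aborts at $x$. Then $|D_x'(0)|\le3.1B\delta$, and (4.2) gives $|D_x|\le4B\delta^2$ on $[-\delta,\delta]$. Choose $x'\in\mathcal G'$ within $\delta/2$ of $x$. By Lemma 4.4, $x'=\Phi_v(x+sn_x)$ with $|v|\le1/25$ and $|s|\le\delta$. Therefore
$$|\Phi_{t(s)}(x')-x'|\le2|D_x(s)|\le8B\delta^2 .$$
Lemma 4.5(ii) gives a $24B\delta^2$-loop through $x'$, contained in $\{|f|\ge1/B\}$. This is (6.1).

Suppose Step 3(c) aborts at $x$. Then the maximum of $\|\cdot\|_\infty$ on $\gamma_x$ is within $2\delta^2$ of $A$. At a point $y$ attaining it, $\gamma_x$ is tangent to a line parallel to a side of $S$ and within $2\delta^2$ of that side. The side contains a point $x'\in\mathcal G'$ whose coordinate along it differs from that of $y$ by at most $\delta$.

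The curvature of $\gamma_x$ is at most $1/(4|f|)\le B/8$. Hence $\gamma_x$ passes within $B\delta^2$ of $x'$. A translate of $\gamma_x$ by at most $B\delta^2$ is then a $B\delta^2$-loop through $x'$, contained in $\{|f|\ge1/B\}$. Again (6.1) holds. ∎

### 6.3 Condition-based complexity

**Theorem 6.3.** *Round $K$ costs at most $K^C$ bit operations on every input. On $e^{i\theta}F$ it aborts with $\mathbb P_\theta$-probability at most $Cd^2\kappa/K$.*

*Proof.* We have $d,A\le K^2$. The sets $V$ and $V_0$ have size at most $K^C$, and $|V_{k+1}|\le C|R_k|\le CK^{40}$. The number of levels, all integration times and all precisions in bits are at most $K^C$. Lemma 4.2 now gives the cost.

For the probability, we may assume $K\ge2\kappa$. Suppose that the event of Proposition 5.3 holds.

A point $x$ checked in Step 1(a) has $|f(x)|\le3\nu<1/\kappa$, so $s(Df_\theta(x))\ge2/K$. By Lemma 4.3, it lies within $6K^{-2}$ of a zero at which the determinant has the same sign. If that sign is positive, admissibility gives
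$$|\operatorname{tr}Df_\theta(x)|\ge2/K-3K^{-2}\ge1.5/K .$$
So Step 1(a) does not abort. By Lemma 4.5(ii), an abort in Step 1(b) would produce a critical loop, so it does not occur either. Propositions 6.1 and 6.2 cover the remaining steps. ∎

*Proof of Theorem 3.5.* Take the least power of two $K\ge\max\{A,K_0,Cd^2\kappa/\eta\}$. Round $K$ aborts for at most a fraction $\eta$ of the angles. All rounds up to $K$ together cost at most $K^C$. ∎

## 7 Probabilistic analyses

### 7.1 Average complexity analysis

It remains to control $\kappa$, and to show that a regular distribution changes little under a small rotation. For the first task we follow [6] and use a small ball theorem.

**Theorem 7.1** (Rudelson and Vershynin [20, Theorem 1.1]). *Let $X$ be a random vector with independent real coordinates whose densities are bounded by $\Lambda$. The orthogonal projection of $X$ onto any $k$-dimensional subspace has density bounded by $(C\Lambda)^k$.*

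**Lemma 7.2.** *Let $F$ be regular with parameters $L$ and $\Lambda$. For $t\ge1$,*
$$\mathbb P\big(\kappa(F,a)>t\big)\le C(da)^6(1+L\Lambda)^4\,t^{-1/3}.$$

*Proof.* Let $F^{\mathsf h}$ be the homogenization of $F$. For $x\in S^+$, let $y$ be the unit vector in the direction of $(1,x/\lambda)$. Then $\|F\|f(x)=F^{\mathsf h}(y)$. For a unit vector $v$, we have $\|F\|Df(x)v=DF^{\mathsf h}(y)w$, where $w\perp y$ and
$$|w|\ge\frac1{\lambda(1+|x/\lambda|^2)}\ge\frac1{C\lambda a^2}.$$
The map
$$F\mapsto\Big(F^{\mathsf h}(y),\ \frac{DF^{\mathsf h}(y)w}{\sqrt d\,|w|}\Big)$$
is an orthogonal projection onto $\mathbb R^4$ [4, Proposition 16.16]. Indeed, by orthogonal invariance of the Weyl norm, it reduces to reading off two of the $c_\alpha$.

A density of total variation at most $\Lambda$ is bounded by $\Lambda$. So Theorem 7.1 gives, for $r>0$,
$$\mathbb P\big(\|F\||f(x)|\le r,\ \|F\||Df(x)v|\le r\big)\le C\lambda^2a^4(\Lambda r)^4 .$$

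Take a $1/t$-net of the pairs $(x,v)$, with at most $CA^2t^3$ elements. If $\kappa>t$, then Lemma 4.1 shows that $|f(x)|\le2/t$ and $|Df(x)v|\le2/t$ at some element of the net. Hence, for every $U>0$,
$$\mathbb P(\kappa>t)\le\mathbb P(\|F\|>U)+CA^2\lambda^2a^4(\Lambda U)^4/t .$$
Choose $U^2=2NL^2t^{1/3}$. Markov's inequality bounds the first term by $t^{-1/3}$, and the second has the stated form. ∎

**Lemma 7.3.** *Let $F$ be regular with parameters $L$ and $\Lambda$. For every Borel set $\mathcal B$ of fields,*
$$\big|\mathbb P(F\in\mathcal B)-\mathbb P(e^{i\theta}F\in\mathcal B)\big|\le2NL\Lambda|\theta| .$$

*Proof.* Write $c_\alpha=u_\alpha+iv_\alpha$, and let $p$ be the joint density. If $p$ is smooth, the derivative of the rotated density with respect to $\theta$ has $L^1$ norm
$$\Big\|\sum_\alpha\big(u_\alpha\partial_{v_\alpha}-v_\alpha\partial_{u_\alpha}\big)p\Big\|_1\le\Lambda\sum_\alpha\big(\mathbb E|u_\alpha|+\mathbb E|v_\alpha|\big)\le2NL\Lambda .$$
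The first inequality uses independence. Integrate in $\theta$. The general case follows by mollifying each coordinate density, which does not increase its total variation. ∎

*Proof of Theorem 3.3.* Let $\mathcal B$ be the Borel set of fields on which round $K$ aborts, and put
$$\theta_0=\frac{\eta}{4N(1+L\Lambda)} .$$
Average Lemma 7.3 over $|\theta|\le\theta_0$. Fubini's theorem and Theorem 6.3 then give, for every $t\ge1$,
$$\mathbb P(F\in\mathcal B)\le\frac\eta2+\frac\pi{\theta_0}\,\mathbb E_F\,\mathbb P_\theta(e^{i\theta}F\in\mathcal B)\le\frac\eta2+\frac\pi{\theta_0}\Big(\mathbb P(\kappa>t)+\frac{Cd^2t}K\Big).$$
By Lemma 7.2, we can choose first $t$ and then $K$, both at most $(da(2+L\Lambda)/\eta)^C$, so that the last term is at most $\eta/2$. With probability at least $1-\eta$, the algorithm then halts by round $K$, at total cost at most $K^C$. ∎

### 7.2 Smoothed complexity analysis

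Definition 3.1 allows arbitrary means, so no new estimate is needed.

*Proof of Theorem 3.4.* The Weyl coordinates of $F_0+\sigma\|F_0\|G$ are independent. Their second moments are at most $\|F_0\|^2(1+\sigma L)^2$, and their densities have total variation at most $\Lambda/(\sigma\|F_0\|)$. The perturbed field is therefore regular, with parameters whose product is $L\Lambda+\Lambda/\sigma$. Theorem 3.3 applies. ∎
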